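\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}

\newcommand{\IN}{\mathbb N}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\gJ}{\mathcal J}
\newcommand{\gH}{\mathcal H}
\newcommand{\gR}{\mathcal R}
\newcommand{\gL}{\mathcal L}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\One}{\mathsf{T_{\!1}S}}
\newcommand{\Haus}{\mathsf{T_{\!2}S}}
\newcommand{\Zero}{\mathsf{T_{\!z}S}}
\newcommand{\Ti}{\mathsf{T_{\!i}S}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Min}{\operatorname{Min}}

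\title{Absolutely closed semigroups without commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A semigroup is \emph{absolutely $\C$-closed} if its homomorphic images in topological semigroups from the class $\C$ are closed. Banakh and Bardyla described the commutative semigroups with this property for the classes $\One$, $\Haus$, $\Zero$ of $T_1$, Hausdorff and zero-dimensional Hausdorff topological semigroups. We prove that an arbitrary semigroup is absolutely $\One$-closed if and only if it has finitely many idempotents, finitely many nonregular elements, and absolutely $\One$-closed maximal subgroups. For $\Haus$ and $\Zero$ we give a characterization that covers all countable semigroups, and all regular or locally finite semigroups whose subgroups are countable. We also show that the center of every absolutely $\Zero$-closed semigroup is absolutely $\Haus$-closed, which solves a problem of Banakh and Bardyla.
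\end{abstract}
\maketitle

\section{Introduction and Main Results}

A standard way to express completeness of a semigroup is to require it to be closed in ambient topological semigroups. The strongest requirement of this kind concerns all homomorphic images at once. This paper studies the algebraic structure that it forces.

\begin{definition*}
Let $\C$ be a class of topological semigroups. A semigroup $X$ is \emph{absolutely $\C$-closed} if $h[X]$ is closed in $Y$ whenever $Y\in\C$ and $h:X\to Y$ is a homomorphism.
\end{definition*}

We consider the classes $\Zero\subseteq\Haus\subseteq\One$ of zero-dimensional Hausdorff, Hausdorff, and $T_1$ topological semigroups. For a semigroup $X$ we write $E(X)$ for its set of idempotents, $Z(X)$ for its center, $H_e$ for the maximal subgroup at $e\in E(X)$, $H(X)$ for the union of all subgroups, and $X^1$ for $X$ with an identity adjoined. An element $x$ is \emph{regular} if $x\in xXx$. We say that $X$ is
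\begin{itemize}
\item \emph{chain-finite} if there is no infinite $A\subseteq X$ with $xy\in\{x,y\}$ for all $x,y\in A$;
\item \emph{bounded} if $\{x^n:x\in X\}\subseteq E(X)$ for some $n\in\IN$;
\item \emph{group-finite} (\emph{group-countable}) if its subgroups are finite (countable);
\item \emph{locally finite} if its finitely generated subsemigroups are finite;
\item \emph{Clifford+finite} if all but finitely many elements lie in $H(X)$;
\item \emph{regular+finite} if all but finitely many elements are regular.
\end{itemize}

Our starting point is the main result of \cite{ACS} (Theorems 1.4 and 1.5 there).

\begin{theorem}[Banakh--Bardyla]\label{t:BB}
Let $X$ be a commutative semigroup and $\Zero\subseteq\C\subseteq\Haus$.
\begin{enumerate}
\item $X$ is absolutely $\One$-closed if and only if it is finite.
\item $X$ is absolutely $\C$-closed if and only if it is chain-finite, bounded, group-finite and Clifford+finite.
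\end{enumerate}
\end{theorem}

Other closedness properties of commutative semigroups were characterized in \cite{BB,B1,B2}, and countable cancellative semigroups were treated in \cite{BB2}. For general semigroups, the necessary conditions obtained in \cite{ACS,GCCS,B1} mostly concern the center and the viable idempotents (defined in Section~\ref{s:center}). Our first theorem concerns the whole semigroup. Here $\gJ$ and $\gH$ are Green's relations.

\begin{theorem}\label{t:structure}
Let $\mathsf i\in\{\mathsf 1,\mathsf 2,\mathsf z\}$ and let $X$ be an absolutely $\Ti$-closed semigroup.
\begin{enumerate}
\item Every $\gJ$-class of $X$ is a union of finitely many $\gH$-classes, and it is finite unless all its elements are regular.
\item Every maximal subgroup of $X$ is absolutely $\Ti$-closed.
\end{enumerate}
\end{theorem}

For viable idempotents, statement (2) is due to Banakh and Bardyla \cite[Theorem 1.7(6)]{GCCS}.

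Absolutely closed groups can be very complicated: every countable bounded group without involutions embeds into an absolutely $\One$-closed group \cite[Theorem 1.17]{BB2}. So a general version of Theorem~\ref{t:BB} should be a reduction to groups. Our two main theorems give such reductions. The first needs no hypothesis on the semigroup.

\begin{theorem}\label{t:main1}
For a semigroup $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is absolutely $\One$-closed;
\item $X$ is regular+finite, $E(X)$ is finite, and the maximal subgroups of $X$ are absolutely $\One$-closed.
\end{enumerate}
\end{theorem}

In the Hausdorff case we need a substitute for boundedness. A \emph{polynomial of degree} $d\ge1$ on $X$ is a map $p(x)=a_0xa_1\cdots xa_d$ with coefficients $a_0,\dots,a_d\in X^1$.

\begin{definition*}
A semigroup $X$ is \emph{polyrecurrent} if there is a finite set $P$ of polynomials of degree $\ge2$ such that all but finitely many $x\in X$ satisfy $p(x)=x$ for some $p\in P$.
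\end{definition*}

This is a variant of the polyboundedness of \cite{BB2}, which uses equations $p(x)=b$.

\begin{theorem}\label{t:main2}
Let $\mathsf i\in\{\mathsf 2,\mathsf z\}$. For a semigroup $X$ consider the conditions:
\begin{enumerate}
\item $X$ is chain-finite, polyrecurrent and regular+finite, and its maximal subgroups are absolutely $\Ti$-closed;
\item $X$ is absolutely $\Ti$-closed and regular+finite;
\item $X$ is absolutely $\Ti$-closed.
\end{enumerate}
Then $(1)\Ra(2)\Ra(3)$. If $X$ is group-countable, then $(1)\Leftrightarrow(2)$. If $X$ is countable, or is group-countable and locally finite, then all three conditions are equivalent.
\end{theorem}

\begin{corollary}\label{c:main}
Let $X$ be a semigroup in which every subgroup is finite or commutative, and let $\Zero\subseteq\C\subseteq\Haus$.
\begin{enumerate}
\item $X$ is absolutely $\One$-closed if and only if it is finite.
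\item Suppose that $X$ is commutative, locally finite, regular, or countable. Then $X$ is absolutely $\C$-closed if and only if it is chain-finite, polyrecurrent, group-finite and regular+finite.
\end{enumerate}
\end{corollary}

\begin{remark}
A bounded Clifford+finite semigroup is polyrecurrent, as witnessed by a polynomial $x^{n+1}$. Hence the ``if'' part of Theorem~\ref{t:BB}(2) holds for all semigroups; in \cite[Lemma 5.2]{ACS} it is proved when the idempotents commute. For commutative $X$ the conditions of Corollary~\ref{c:main}(2) reduce to those of Theorem~\ref{t:BB}(2). Indeed, the regular elements then form $H(X)$, so $X$ is periodic; and if $x=ax^d$ with $d\ge2$ and $a^m$ idempotent, then $x^{m(d-1)}$ is idempotent.
\end{remark}

\begin{example}
An absolutely $\Haus$-closed group-finite semigroup need not be bounded or Clifford+finite. Let $X=\{0,1,a\}\sqcup\bigsqcup_{n\ge3}D_n$, where $D_n$ is the dihedral group of order $2n$, the element $0$ is a zero, $1=a^2$ is an identity, $D_nD_m=\{0\}$ for $n\ne m$, and $a$ multiplies the elements of $D_n$ as a fixed reflection in $D_n$ does. Every $x\in X$ satisfies $x=x^3$ or $x=(xa)^2x$. By Corollary~\ref{c:main}, the unbounded semigroup $X$ is absolutely $\Haus$-closed. Now replace each $D_n$ by a copy of the four $2\times2$ matrix units, with $a$ acting as the nontrivial permutation matrix. The same argument gives an absolutely $\Haus$-closed semigroup that is not Clifford+finite.
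\end{example}

Problem 1.10 of \cite{ACS} asks whether absolute $\C$-closedness passes to the center. For $\C=\One$ this was proved by Banakh \cite{B1}. For $\Zero\subseteq\C\subseteq\Haus$, a positive answer was obtained in \cite[Theorem 1.15]{ACS} when the central idempotents are viable and an additional commutativity or cardinality assumption holds. We remove all these assumptions.

\begin{theorem}\label{t:center}
The center of every absolutely $\Zero$-closed semigroup is chain-finite, bounded, group-finite and Clifford+finite. Consequently, if $\Zero\subseteq\C\subseteq\Haus$, then every absolutely $\C$-closed semigroup has absolutely $\C$-closed center.
\end{theorem}

Unlike Theorems~\ref{t:main1} and \ref{t:center}, the characterization in Theorem~\ref{t:main2} does not cover all semigroups. It leaves out those with uncountable subgroups, and to cover all group-countable semigroups one would need to answer the following question, which we leave open.

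\begin{problem}
Is every absolutely $\Zero$-closed semigroup regular+finite?
\end{problem}

Section~\ref{s:tools} contains the topological tools. Theorem~\ref{t:structure} is proved in Section~\ref{s:structure}, and chain conditions are studied in Section~\ref{s:chains}. Theorem~\ref{t:main1} is proved in Section~\ref{s:T1}, Theorem~\ref{t:main2} and Corollary~\ref{c:main} in Sections~\ref{s:if} and \ref{s:main2}, and Theorem~\ref{t:center} in Section~\ref{s:center}.

\section{Preliminaries}

Throughout, $\IN=\{1,2,\dots\}$, and ``countable'' includes finite. A filter is \emph{free} if its members have empty intersection.

\subsection{Ideals and quotients}
For elements of a semigroup $X$ put $\dn x=X^1xX^1$. We write $x\preceq y$ if $\dn x\subseteq\dn y$, and $x\prec y$ if this inclusion is strict. \emph{Chains} and \emph{antichains} in $X$ refer to $\prec$, and their members lie in distinct $\gJ$-classes. By Ramsey's theorem, a set that meets infinitely many $\gJ$-classes contains an infinite ascending chain, descending chain, or antichain. We call $X$ \emph{well-founded} if it has no infinite descending chain.

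For an ideal $I$, let $X/I=(X\setminus I)\cup\{0\}$ be the Rees quotient. If $I=\emptyset$, this means $X$ with a new zero. For each of our three classes, absolute closedness passes to homomorphic images, to Rees quotients, and to the opposite semigroup.

\subsection{Green's relations}
We use standard facts from \cite[Chapter 2]{CP}. The $\gJ$-class and the $\gH$-class of $x$ are denoted by $J_x$ and $H_x$. A $\gJ$-class $J$ is called
\begin{itemize}
\item \emph{null} if $JJ\cap J=\emptyset$;
\item \emph{regular} if all its elements are regular;
\item \emph{stable} if, for $x\in J$ and $a\in X^1$, we have $xa\mathrel{\gR}x$ whenever $xa\in J$, and $ax\mathrel{\gL}x$ whenever $ax\in J$.
\end{itemize}
A null class contains no regular element. A stable class $J$ is null or regular, each of its $\gL$-classes meets each of its $\gR$-classes, and $H_x$ is a group whenever $x,x^2\in J$.

There are two situations in which we need stability. First, suppose that $E(X)\cap J$ has a minimal element in the natural order ($e\le f$ iff $ef=fe=e$). Then the principal factor $J\cup\{0\}$ is completely $0$-simple, so $J$ is stable and regular. Second, $J$ is stable if it has finitely many $\gH$-classes. Indeed, if $x=uxav$, then all $x(av)^n$ lie in $J$, so $x(av)^n\mathrel{\gR}x(av)^{n+1}$ for some $n$. Multiplying on the left by $u^n$ gives $x\mathrel{\gR}xav$, and hence $x\mathrel{\gR}xa$. The other half is dual.

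If $x=xax$ and $e=xa$, then by Green's lemma
\begin{equation}\label{eq:green}
y\mapsto ya\ \text{ and }\ g\mapsto gx\ \text{ are mutually inverse bijections between $H_x$ and $H_e$.}
\end{equation}

\begin{lemma}\label{l:H}
Let $x=xax$ and $e=xa$. Let $h:X\to Y\in\One$ be a homomorphism such that $h[H_e]$ is closed. If $Y$ is Hausdorff or $h[H_e]$ is discrete, then $h[H_x]$ is closed.
\end{lemma}

\begin{proof}
Let $y\in\overline{h[H_x]}$. By \eqref{eq:green}, $yh(a)\in h[H_e]$, and $v=vh(a)h(x)$ for all $v\in h[H_x]$. If $Y$ is Hausdorff, it follows that $y=yh(a)h(x)\in h[H_x]$. If $h[H_e]$ is discrete, then $y$ has a neighborhood $V$ such that $vh(a)=yh(a)$ for all $v\in V\cap h[H_x]$. So $V\cap h[H_x]$ is a single point, which equals $y$ because $Y$ is $T_1$.
\end{proof}

\subsection{Actions on a $\gJ$-class}
Let $J$ be a $\gJ$-class. Each $a\in X$ defines partial self-maps $x\mapsto ax$ and $x\mapsto xa$ of $J$. Let $\psi_J(a)$ be this pair of maps. Let $\varphi_J(a)$ be the partial map induced by $x\mapsto ax$ on the set of $\gR$-classes in $J$. Both $\psi_J$ and $\varphi_J$ are homomorphisms, and $\varphi_J$ factors through $\psi_J$.

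\begin{lemma}\label{l:action}
Let $J$ be a regular $\gJ$-class with finitely many $\gH$-classes. Let $t\in J$ and $a\in X$.
\begin{enumerate}
\item $\varphi_J[X]$ is finite. If $J$ is countable, then so is $\psi_J[X]$.
\item $\varphi_J(a)\ne\emptyset$ if and only if $t\preceq a$. In particular, if $\psi_J(t)\preceq\psi_J(a)$ in $\psi_J[X]$, then $t\preceq a$.
\item If $a\preceq t$ and $\psi_J(a)=\psi_J(t)$, then $a=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The partial map $x\mapsto ax$ is determined by its restriction to a set of representatives of the $\gR$-classes, and dually for $x\mapsto xa$. This gives (1).

Choose idempotents $e,f\in J$ with $et=t=tf$. If $ax\in J$ for some $x$, then $t\preceq a$. Conversely, if $t=uav$, then $t\preceq avf\preceq vf\preceq f$, so $vf,avf\in J$. This proves (2).

In (3) we have $af=t=ea$. Thus $a\in J$, and $a\mathrel{\gR}t$ by stability. Hence $a=ea=t$.
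\end{proof}

\subsection{Known results}
The following statements are contained in \cite[Proposition 3.3]{BB2}, \cite[Theorem 1.9]{BB2} and \cite[Theorem 1.8]{ACS}, respectively.

\begin{theorem}[Banakh--Bardyla]\label{t:known}
\leavevmode
\begin{enumerate}
\item If $X$ is absolutely $\One$-closed, then $h[X]$ is discrete for every homomorphism $h:X\to Y\in\One$.
\item A countable absolutely $\Zero$-closed group $G$ is a finite union of sets $f^{-1}(b)$, where $f$ is a polynomial on $G$ and $b\in G$.
\item The center of an absolutely $\Zero$-closed semigroup is chain-finite, periodic and group-finite.
\end{enumerate}
\end{theorem}

\section{Filters and ideals in absolutely $\Zero$-closed semigroups}\label{s:tools}

For filters $\mathcal A,\mathcal B$ on $X$ and $a,b,c\in X^1$, let $a\mathcal Ab$ and $a\mathcal Ab\mathcal Bc$ be the filters generated by the sets $aAb$ and $aAbBc$, where $A\in\mathcal A$ and $B\in\mathcal B$.

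\begin{lemma}\label{l:ext}
Let $X$ be a semigroup with zero, $\N$ a filter on $X$ with $\bigcap\N=\{0\}$, and $\U$ a free ultrafilter on $X$ with $\N\not\subseteq\U$. Suppose that
$$\N\subseteq a\N b\quad\text{and}\quad\N\subseteq a\mathcal Ab\mathcal Bc$$
for all $a,b,c\in X^1$ and $\mathcal A,\mathcal B\in\{\N,\U\}$. Then $X$ is not absolutely $\Zero$-closed.
\end{lemma}

\begin{proof}
In the space $\beta X$ of ultrafilters, collapse the closed set of ultrafilters containing $\N$ to a point $0$. The quotient $K$ is compact and Hausdorff, and it contains $X$ as a dense subset whose nonzero points are isolated. The closures $\overline A$ of the sets $A\subseteq X$ with $A\in\N$ or $X\setminus A\in\N$ form a clopen base of $K$, and $\overline A\cap X=A$ for these sets. Since $\N\subseteq a\N b$, every shift $x\mapsto axb$ extends continuously to $K$.

The subspace $Y=X\cup\{a\U b:a,b\in X^1\}$ of $K$ is invariant under the shifts. For $u,v\in Y$, define $uv$ by a shift if one of the factors is in $X$, and put $uv=0$ otherwise.

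This operation is continuous at $(u,v)$ if $u$ or $v$ is in $X\setminus\{0\}$, since such points are isolated. In the remaining case $uv=0$. Given $W\in\N$, the hypothesis provides basic neighborhoods $\overline A$ of $u$ and $\overline B$ of $v$ with $AB\subseteq W$. By the continuity of shifts, $A\overline B\cup\overline AB\subseteq\overline W$. All other products of points of $\overline A\cap Y$ and $\overline B\cap Y$ equal $0\in\overline W$.

So the operation is continuous, and it is associative because $X$ is dense. Thus $Y\in\Zero$, and $\U\in Y\setminus X$ shows that $X$ is not closed in $Y$.
\end{proof}

In the rest of this section $X$ is an absolutely $\Zero$-closed semigroup.

\begin{corollary}\label{c:nil}
\leavevmode
\begin{enumerate}
\item If $X$ has a zero, then there is no free filter $\mathcal F$ on $X$ such that for each $a\in X^1$ some $F\in\mathcal F$ satisfies $FaF=\{0\}$.
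\item If $I,K$ are ideals of $X$ with $II\subseteq K$, then $I\setminus K$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma~\ref{l:ext} to the principal filter $\N$ at $0$ and an ultrafilter $\U\supseteq\mathcal F$. For (2), apply (1) to $X/K$ and the cofinite subsets of $I\setminus K$.
\end{proof}

\begin{lemma}\label{l:ideals}
Let $h:X\to Y\in\Zero$ be a homomorphism and $\mathcal I$ a nonempty family of ideals of $X$, linearly ordered by inclusion. Then $\bigcap_{I\in\mathcal I}\overline{h[I]}=h[\bigcap\mathcal I]$. In particular, every ideal has closed image.
\end{lemma}

\begin{proof}
Give each $X/I$ the discrete topology and consider the diagonal homomorphism $X\to Y\times\prod_{I\in\mathcal I}X/I$. If $y$ belongs to all $\overline{h[I]}$, then $(y,(0)_{I\in\mathcal I})$ is in the closure of the image of $X$. So it is the image of some $x$, and then $x\in\bigcap\mathcal I$ and $h(x)=y$. The other inclusion is trivial.
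\end{proof}

For a homomorphism $\psi$ defined on $X$, let $\Min\psi$ be the set of those $x\in X$ for which no $y\prec x$ satisfies $\psi(y)=\psi(x)$.

\begin{lemma}\label{l:fibers}
For each $s\in\psi[X]$, the set $\psi^{-1}(s)\cap\Min\psi$ is nonempty and meets only finitely many $\gJ$-classes.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:ideals} with $\psi[X]$ discrete: if all ideals in a linearly ordered family meet $\psi^{-1}(s)$, then so does their intersection. Zorn's lemma now gives the first assertion.

Suppose that elements $x_n\in\psi^{-1}(s)\cap\Min\psi$, $n\in\IN$, lie in distinct $\gJ$-classes. There is $x\in\psi^{-1}(s)\cap\bigcap_n\bigcup_{m\ge n}\dn x_m$. By minimality, $x\mathrel{\gJ}x_m$ for infinitely many $m$, a contradiction.
\end{proof}

The next lemma reduces some questions about large semigroups to countable ones.

\begin{lemma}\label{l:reflect}
Suppose that the $\gJ$-classes of $X$ are countable. Let $\psi_n$, $n\in\IN$, be homomorphisms on $X$ with countable images, and put $\Psi_n=(\psi_1,\dots,\psi_n)$ and $\Psi=(\psi_n)_{n\in\IN}$. Then each $\Min\Psi_n$ is countable and $\Psi[X]=\bigcup_n\Psi[\Min\Psi_n]$. In particular, $\Psi[X]$ is countable.
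\end{lemma}

\begin{proof}
By Lemma~\ref{l:fibers}, the sets $\Min\Psi_n$ are countable and $\Psi[X]=\Psi[\Min\Psi]$. Let $a\in\Min\Psi$ and consider the ideal $I=\{y:y\prec a\}$. The set $\Psi[I]$ misses $\Psi(a)$, and by Lemma~\ref{l:ideals} it is closed in the product of the discrete semigroups $\psi_n[X]$. So $\Psi_n(a)\notin\Psi_n[I]$ for some $n$, that is, $a\in\Min\Psi_n$.
\end{proof}

\section{Proof of Theorem~\ref{t:structure}}\label{s:structure}

A semigroup $X\ne\{0\}$ with zero is \emph{prime} if $xX^1y\ne\{0\}$ for all nonzero $x,y$. The conclusion of the next lemma is the semigroup form of the strong primeness of Handelman and Lawrence \cite{HL}.

\begin{lemma}\label{l:insulator}
Let $X$ be prime and absolutely $\Zero$-closed, and let $s\in X\setminus\{0\}$. There is a finite set $F\subseteq X^1$ such that $sFy\ne\{0\}$ for all $y\ne0$.
\end{lemma}

\begin{proof}
For $a\in X^1$ let $A_a=\{y\in X^1s\setminus\{0\}:say=0\}$. Then $A_aaA_a\subseteq\{0\}$, and $\bigcap_aA_a=\emptyset$ by primeness. By Corollary~\ref{c:nil}(1), these sets do not generate a filter. So $\bigcap_{a\in F}A_a=\emptyset$ for some finite $F$. Given $y\ne0$, choose $b$ with $ybs\ne0$. Then $saybs\ne0$ for some $a\in F$.
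\end{proof}

\begin{lemma}\label{l:prime}
Let $X$ be prime and absolutely $\Zero$-closed. Suppose that $X$ has a smallest nonzero ideal or is countable. Then the set of minimal nonzero right ideals of $X$ is finite and nonempty.
\end{lemma}

\begin{proof}
For $x\in X$ put $\Ann(x)=\{v\in X:xv=0\}$.

\begin{claim}\label{cl:t}
There is $t\ne0$ such that every nonzero right ideal contains an element $u$ with $\Ann(u)=\Ann(t)$.
\end{claim}

\begin{proof}
First suppose that $X$ has a smallest nonzero ideal, and take $s\ne0$ in it. Let $F$ be given by Lemma~\ref{l:insulator}. Choose $t\ne0$ for which the nonempty set $\{a\in F:sat\ne0\}$ is minimal, and fix $a$ in this set. By minimality, $tv\ne0$ implies $satv\ne0$, so $\Ann(sat)=\Ann(t)$. Given $y\ne0$, write $sa=byc$ with $b,c\in X^1$ and put $u=yct\in yX$. Then
$$\Ann(t)\subseteq\Ann(u)\subseteq\Ann(bu)=\Ann(sat)=\Ann(t).$$

Now suppose that $X^1=\{a_n:n\in\IN\}$. We show that there are nonzero $v,t$ and $a\in X^1$ such that $v'at'\ne0$ for all nonzero $v'\in X^1v$ and $t'\in tX^1$. Otherwise we can choose nonzero $v_n,t_n$ inductively so that
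$$v_{n+1}\in X^1v_n,\qquad t_{n+1}\in t_nX^1,\qquad v_{n+1}a_nt_{n+1}=0.$$
The sets $F_n=t_nX^1v_n\setminus\{0\}$ are nonempty and decreasing, and $F_{n+1}a_nF_{n+1}=\{0\}$. A common point $x$ would satisfy $xX^1x=\{0\}$, so they generate a free filter. This contradicts Corollary~\ref{c:nil}(1).

Fix such $v,t,a$. Given $y\ne0$, choose $b$ with $ybv\ne0$. Then $u=ybvat$ has $\Ann(u)=\Ann(t)$.
\end{proof}

Let $D$ be the set of all nonempty right ideals of $X$, with the discrete topology. The semigroup $D^D$, with maps composed from left to right and with the product topology, belongs to $\Zero$. Send $x\in X$ to the map $B\mapsto x^{-1}B=\{v\in X:xv\in B\}$. This is a homomorphism $X\to D^D$, so its image is closed.

Let $\K$ be a maximal family of nonzero right ideals closed under finite intersections. For each $B\in D\setminus\K$ there is $A\in\K$ with $A\cap B=\{0\}$. Define $f\in D^D$ by
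$$f(B)=\begin{cases}X&\text{if $B\in\K$},\\ \Ann(t)&\text{otherwise}.\end{cases}$$
Given $B_1,\dots,B_n\in D$, choose $A\in\K$ that lies in every $B_j\in\K$ and meets the other $B_j$ in $\{0\}$. For $u\in A$ as in Claim~\ref{cl:t} we have $uX\subseteq A$, so $u^{-1}B_j=f(B_j)$ for all $j$. Thus $f$ lies in the closure of the image of $X$, and some $x\in X$ satisfies $x^{-1}B=f(B)$ for all $B$.

Since $\Ann(x)=\Ann(t)\ne X$, the right ideal $xX$ is nonzero, and it is contained in $\bigcap\K$. By the maximality of $\K$, the intersection $\bigcap\K$ is a minimal nonzero right ideal.

Suppose that there are infinitely many minimal nonzero right ideals. Then $\K$ can be chosen to contain every union of all but finitely many of them. This gives $\bigcap\K=\{0\}$, contrary to what we just proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
(1) Let $J=J_t$. If $J$ is null, then it is finite by Corollary~\ref{c:nil}(2), applied to $\dn t$ and $\dn t\setminus J$.

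Suppose that $J$ is not null, and put $I=\{x:t\not\preceq x\}$. Then $J\cup\{0\}$ is the smallest nonzero ideal of $X/I$. Its square is nonzero, so $X/I$ is prime. If $R$ is a minimal nonzero right ideal of $X/I$, then each $aR$ is zero or minimal. By Lemma~\ref{l:prime}, the finitely many minimal nonzero right ideals have a nonzero ideal as their union, so they cover $J$. The nonzero elements of each of them form one $\gR$-class. Hence $J$ has finitely many $\gR$-classes and, dually, finitely many $\gL$-classes. So $J$ is stable and regular.

(2) We use the Sch\"utzenberger representation \cite[\S3.5]{CP}. Let $G=H_e$, let $R$ be the $\gR$-class of $e$, and let $r_1=e,r_2,\dots,r_n$ represent the $\gH$-classes in $R$. Each element of $R$ has a unique expression $gr_j$ with $g\in G$.

Let $h:G\to Y\in\Ti$ be a homomorphism, and adjoin a new isolated zero to $Y$. The $n\times n$ matrices over $Y\cup\{0\}$ with at most one nonzero entry in each row form a topological semigroup $W\in\Ti$. Define a homomorphism $M:X\to W$ by putting $M(x)_{kj}=h(g)$ if $r_kx=gr_j$ with $g\in G$, and $M(x)_{kj}=0$ if there is no such $g$.

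By stability, $r_ke\in G$ whenever $r_ke\in R$. For $y\in Y$, let $m(y)$ be the matrix with entry $y$ at $(1,1)$, entries $h(r_ke)y$ at the places $(k,1)$ with $k>1$ and $r_ke\in G$, and zeros elsewhere. The map $m$ is continuous, and $m(h(g))=M(g)$ for $g\in G$. So $y\in\overline{h[G]}$ implies $m(y)\in\overline{M[X]}=M[X]$. Looking at the entry $(1,1)$, we get $y\in h[G]$.
\end{proof}

\section{Chains of principal ideals}\label{s:chains}

In this section $X$ is absolutely $\Zero$-closed. By Theorem~\ref{t:structure}, all its $\gJ$-classes are stable, and Lemma~\ref{l:action} applies to the regular ones.

\begin{lemma}\label{l:acc}
If $X$ is well-founded, then it has no infinite chains and is regular+finite.
\end{lemma}

\begin{proof}
First, every antichain $A$ of nonregular elements is finite. Indeed, the classes $J_a$, $a\in A$, are null. So Corollary~\ref{c:nil}(2) applies to the ideals $I=\bigcup_{a\in A}\dn a$ and $K=I\setminus\bigcup_{a\in A}J_a$. By Ramsey's theorem and the finiteness of null classes, it remains to exclude an infinite chain $x_1\prec x_2\prec\cdots$.

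Given such a chain, put $I=\bigcup_n\dn x_n$. Let $\Phi=(\varphi_J)_J$, where $J$ runs over the regular $\gJ$-classes. This homomorphism takes values in a product of finite semigroups, so $\Phi[I]$ is compact by Lemma~\ref{l:ideals}. Choose $z\in I$ such that $\Phi(z)$ is a cluster point of the sequence $(\Phi(x_n))_n$. If $t\in I$ is regular, then $\varphi_{J_t}(x_n)\ne\emptyset$ for all large $n$. Hence $\varphi_{J_t}(z)\ne\emptyset$ and $t\preceq z$. So the image $N$ of $I$ in $X/\dn z$ is an infinite ideal with no nonzero regular element.

The powers $N^k$ stabilize. Otherwise we could choose $y_k\in N^k\setminus N^{k+1}$ for all $k$. Since $y_k\not\preceq y_l$ for $k<l$, these nonregular elements would contain an infinite descending chain or antichain. Each $N^k\setminus N^{k+1}$ is finite by Corollary~\ref{c:nil}(2). Therefore the eventual value $M$ of $N^k$ is infinite, and $MM=M$.

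We finish with the argument used in Hopkins' theorem on nil ideals \cite{Hop}. Choose a $\prec$-minimal $x\in M$ with $Mx\ne\{0\}$. Since $MM=M$, there is $m\in M$ with $Mmx\ne\{0\}$. By minimality $mx\in J_x$, and by stability $x=amx$ for some $a$. The element $y=am\in M$ satisfies $y^kx=x$, so its powers are nonzero. By well-foundedness, $y^k\mathrel{\gJ}y^{2k}$ for some $k$. Then the $\gJ$-class of $y^k$ is not null, so $y^k$ is a nonzero regular element of $N$. This is a contradiction.
\end{proof}

\begin{lemma}\label{l:dcc}
The semigroup $X$ is well-founded in each of the following cases:
\begin{enumerate}
\item $X$ is countable;
\item $X$ is group-countable, and is regular+finite or locally finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x_1\succ x_2\succ\cdots$. Put $I=\{y:x_n\not\preceq y\text{ for all }n\}$ and $Q=X/I$. Every nonzero ideal of $Q$ contains all but finitely many $x_n$. So any two nonzero ideals have infinite intersection, and this intersection has nonzero square by Corollary~\ref{c:nil}(2). Hence $Q$ is prime.

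(1) Let $y\in Q\setminus\{0\}$, say $x_n\preceq y$. Choose $a$ with $yax_{n+1}\ne0$. Then $yax_{n+1}\prec y$, so $yQ^1$ is not a minimal nonzero right ideal. As $y$ was arbitrary, this contradicts Lemma~\ref{l:prime}.

(2) We first find an infinite descending chain of regular elements. This is immediate if $X$ is regular+finite. Suppose that $X$ is locally finite, and apply Lemma~\ref{l:insulator} to $s=x_n\in Q$. The set $sF$ generates a finite subsemigroup of $Q$ with nonzero products of every length. A finite semigroup whose only idempotent is a zero is nilpotent, so this subsemigroup contains an idempotent $e\ne0$. Then $x_m\preceq e\preceq x_n$ for some $m$. Since $n$ was arbitrary, we get the required chain.

So assume that all $x_n$ are regular. The $\gJ$-classes of $X$ are countable by Theorem~\ref{t:structure} and \eqref{eq:green}. Put $\psi_n=\psi_{J_{x_n}}$ and $\Psi=(\psi_n)_n$. By Lemmas~\ref{l:action}(1) and \ref{l:reflect}, the absolutely $\Zero$-closed semigroup $\Psi[X]$ is countable. By Lemma~\ref{l:action}(2), it contains the chain $\Psi(x_1)\succ\Psi(x_2)\succ\cdots$, contrary to (1).
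\end{proof}

\section{Absolutely $\One$-closed semigroups}\label{s:T1}

\begin{proof}[Proof of Theorem~\ref{t:main1}]
$(1)\Ra(2)$ Suppose that $(x_n)_{n\in\IN}$ is a descending chain or an antichain. Put $I_n=\bigcup_{m\ge n}\dn x_m$ and consider the diagonal homomorphism $h:X\to\prod_nX/I_n$, with discrete factors. The points $h(x_m)$ converge to $(0)_n$, and they differ from it because $x_m\notin I_{m+1}$. So $h[X]$ cannot be both closed and discrete, which contradicts Theorem~\ref{t:known}(1).

Thus $X$ is well-founded and has no infinite antichain. By Lemma~\ref{l:acc} and Ramsey's theorem, it has finitely many $\gJ$-classes. Now (2) follows from Theorem~\ref{t:structure}.

$(2)\Ra(1)$ The $\gR$-class and the $\gL$-class of a regular element both contain idempotents. So $X$ is the union of a finite set and finitely many $\gH$-classes of regular elements. By Theorem~\ref{t:known}(1) and Lemma~\ref{l:H}, each of these classes has closed image under every homomorphism $X\to Y\in\One$.
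\end{proof}

\section{A sufficient condition in the Hausdorff case}\label{s:if}

In this section $X$ is a chain-finite, polyrecurrent and regular+finite semigroup.

\begin{lemma}\label{l:alg}
Every $\gJ$-class of $X$ that contains a regular element is regular and has finitely many $\gH$-classes. Moreover, $X$ has no infinite chains.
\end{lemma}

\begin{proof}
Let $J$ contain a regular element. By chain-finiteness, $E(X)\cap J$ has a minimal element, so $J$ is stable and regular.

Suppose that $J$ has infinitely many $\gR$-classes. Then some $\gL$-class in $J$ contains an infinite set $A$ of pairwise $\gR$-inequivalent fixed points of one polynomial $a_0xbx\cdots$ of degree $\ge2$. For $x\in A$ we have $xbx\in J$. By stability, $xb\mathrel{\gR}x$ and $xbx\mathrel{\gL}x$. Hence $(xb)^2\mathrel{\gL}xb$, and $H_{xb}$ is a group. These groups are distinct and lie in one $\gL$-class. So their identities form an infinite left zero semigroup, contrary to chain-finiteness. Dually, $J$ has finitely many $\gL$-classes.

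If $e,g$ are idempotents with $g=aeb$, then $ebgae$ is an idempotent of $J_g$ lying below $e$ in the natural order. So an infinite descending chain of regular elements yields an infinite descending sequence of idempotents. An infinite ascending chain yields an ascending sequence by K\"onig's lemma, since each $\gJ$-class has finitely many idempotents. Both contradict chain-finiteness. As $X$ is regular+finite, it has no infinite chains.
\end{proof}

The next lemma extends Stepp's theorem on chain-finite semilattices \cite{Stepp} and its generalization in \cite[Lemma 5.2]{ACS}.

\begin{lemma}\label{l:if}
Let $h:X\to Y\in\Haus$ be a homomorphism such that $h[H_e]$ is closed for every $e\in E(X)$. Then $h[X]$ is closed.
\end{lemma}

\begin{proof}
Extend $h$ to a homomorphism $X^1\to Y^1$, and suppose that $y\in\overline{h[X]}\setminus h[X]$.

\begin{claim}\label{cl:down}
Let $\U$ be an ultrafilter on $X$ whose image converges to $y$, and let
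$$D=\{t\in X:t\preceq x\text{ for $\U$-almost all }x\}.$$
Then $y\in\overline{h[\dn t]}$ for some $t\in D$.
\end{claim}

\begin{proof}
The ultrafilter $\U$ is free, so one polynomial of degree $\ge2$ fixes almost all $x$. Write it as $r(x)xc$, where $r$ is a polynomial and $c\in X^1$. Since $Y$ is Hausdorff, passing to the limit gives
\begin{equation}\label{eq:lim}
\lim_{x\to\U}h(r(x))\,y\,h(c)=y.
\end{equation}

Let $V$ be an open neighborhood of $y$, and let $T$ be a finite set of regular elements of $D$. We shall find $u\in D$ such that $h[\dn u]$ meets $V$ and $t\preceq u$ for all $t\in T$.

By Lemmas~\ref{l:alg} and \ref{l:action}, the homomorphism $\varphi=(\varphi_{J_t})_{t\in T}$ has finite image. Choose $F\in\U$ on which $\varphi$ is constant, and such that every $x\in F$ satisfies $x=r(x)xc$ and $T\subseteq\dn x$. Call a product $u=r(x_1)\cdots r(x_k)$, with $k\ge1$ and $x_j\in F$, \emph{admissible} if $h(u)\,y\,h(c^k)\in V$. By \eqref{eq:lim}, admissible products exist, and if $u$ is admissible then so is $ur(x)$ for almost all $x$.

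Take a $\prec$-minimal admissible product $u$, with $k$ factors. For almost all $x$ we have $u\preceq ur(x)\preceq x$ and $h(uxc^k)\in V$. So $u\in D$ and $h[\dn u]$ meets $V$. For $x\in F$ we also have
$$\varphi(uxc^k)=\varphi(r(x)^kxc^k)=\varphi(x).$$
By Lemma~\ref{l:action}(2), this gives $t\preceq uxc^k\preceq u$ for all $t\in T$, as required.

It follows that $y\in\overline{h[D]}$, and that any two regular $\prec$-maximal elements of $D$ are $\gJ$-equivalent. Every element of $D$ lies below a maximal one, and only finitely many elements are nonregular. So $D$ is a finite union of ideals $\dn t$ with $t\in D$, which proves the claim.
\end{proof}

By Claim~\ref{cl:down} and Lemma~\ref{l:alg}, there is a $\prec$-minimal $t\in X$ with $y\in\overline{h[\dn t]}$. The class $J_t$ is finite or is a finite union of regular $\gH$-classes, so $h[J_t]$ is closed by Lemma~\ref{l:H}. Hence $y\in\overline{h[\dn t\setminus J_t]}$. Apply the claim to an ultrafilter containing $\dn t\setminus J_t$. We get $t'\prec t$ with $y\in\overline{h[\dn t']}$, a contradiction.
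\end{proof}

\section{Proof of Theorem~\ref{t:main2}}\label{s:main2}

It remains to show that polyrecurrence is necessary. The neighborhoods of zero in the next proof are modeled on those in \cite[Theorem 6.2]{ACS}, with weights of words in place of exponents of central elements.

\begin{lemma}\label{l:antichain}
Let $(x_n)_{n\in\IN}$ be an antichain in a countable absolutely $\Zero$-closed semigroup $S$. Then some polynomial of degree $\ge2$ fixes infinitely many $x_n$.
\end{lemma}

\begin{proof}
Suppose not. Factoring out the ideal $\{y:x_n\not\preceq y\text{ for all }n\}$, we may assume that $S$ has a zero and that the sets $J_n\cup\{0\}$, where $J_n=J_{x_n}$, are ideals meeting pairwise in $\{0\}$.

Assign distinct positive integer weights to the letters of the alphabet $S\sqcup\{\xi\}$, giving $\xi$ weight $1$. The weight of a word is the sum of the weights of its letters, and $1\in S^1$ is treated as the empty word. For $y\in J_n$, let $\nu(y)$ be the least weight of a word that contains $\xi$ at least twice and takes the value $y$ at $\xi=x_n$. Put $\nu(y)=\infty$ if there is no such word. There are finitely many words of each weight, so $k_n=\min\{n,\nu(x_n)\}$ tends to infinity. For $m\in\IN$ let
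$$U_m=\{0\}\cup\bigcup_n\{y\in J_n:\nu(y)\le k_n/m\},\qquad F_m=\{x_n:k_n\ge m\},$$
and $V_m=U_m\cup F_m$.

If $y\in V_m\cap J_n$, then $k_n/m\ge1$, and $y$ is the value at $x_n$ of a word of weight $\le k_n/m$ containing $\xi$. Therefore, if $a,b,c\in S^1$ have total weight $w$ and $l=w+2$, then
$$aU_{lm}b\subseteq U_m\quad\text{and}\quad aV_{lm}bV_{lm}c\subseteq U_m.$$
Also $\bigcap_mU_m=\{0\}$, $\bigcap_mF_m=\emptyset$ and $U_2\cap F_1=\emptyset$. Let $\N$ be the filter generated by the sets $U_m$, and let $\U$ be an ultrafilter containing all $F_m$. By Lemma~\ref{l:ext}, $S$ is not absolutely $\Zero$-closed, a contradiction.
\end{proof}

\begin{lemma}\label{l:poly}
Every group-countable, regular+finite, absolutely $\Zero$-closed semigroup $X$ is polyrecurrent.
\end{lemma}

\begin{proof}
Call a set \emph{small} if, up to finitely many points, it is covered by the fixed point sets of finitely many polynomials of degree $\ge2$.

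Let $x=xax$ and $e=xa$. By Theorems~\ref{t:structure}(2) and \ref{t:known}(2), $H_e$ is a finite union of sets $f^{-1}(b)$. If $y\in H_x$ and $f(ya)=b$, then $y=f(ya)b^{-1}y$. So $H_x$ is small by \eqref{eq:green}. By Theorem~\ref{t:structure}(1), every $\gJ$-class is small and countable.

Suppose that $X$ is not small. We choose regular elements $x_n$ in distinct $\gJ$-classes by induction, writing $\psi_n=\psi_{J_{x_n}}$ and $\Psi_n=(\psi_1,\dots,\psi_n)$. Let $x_1$ be any regular element. Once $x_1,\dots,x_n$ are chosen, the set $\Min\Psi_n$ is countable by Lemmas~\ref{l:action}(1) and \ref{l:fibers}. Let $(p_{n,j})_{j\in\IN}$ list the polynomials of degree $\ge2$ with coefficients in $\{1\}\cup\bigcup_{k\le n}\Min\Psi_k$. Since $X$ is not small, there is a regular $x_{n+1}\notin J_{x_1}\cup\dots\cup J_{x_n}$ that is fixed by no $p_{k,j}$ with $k,j\le n$.

Let $\Psi=(\psi_n)_n$ and $S=\Psi[X]$. The semigroup $S$ is countable by Lemma~\ref{l:reflect}, so it has no infinite chains by Lemmas~\ref{l:dcc} and \ref{l:acc}. The elements $\Psi(x_n)$ lie in distinct $\gJ$-classes by Lemma~\ref{l:action}(2), so they contain an infinite antichain. By Lemma~\ref{l:antichain}, some polynomial of degree $\ge2$ on $S$ fixes infinitely many of them.

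By Lemma~\ref{l:reflect}, this polynomial is induced by some $p=p_{k,j}$. Thus $\psi_n(p(x_n))=\psi_n(x_n)$ for infinitely many $n$. Lemma~\ref{l:action}(3) gives $p(x_n)=x_n$ for these $n$, contrary to the construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
Lemma~\ref{l:if} gives $(1)\Ra(2)$, and $(2)\Ra(3)$ is trivial.

Let $X$ be group-countable and satisfy (2). Its maximal subgroups are absolutely $\Ti$-closed by Theorem~\ref{t:structure}, and it is polyrecurrent by Lemma~\ref{l:poly}. Let $A\subseteq X$ satisfy $xy\in\{x,y\}$ for all $x,y\in A$. Then $A$ consists of pairwise $\preceq$-comparable idempotents. By Lemmas~\ref{l:dcc} and \ref{l:acc}, it meets finitely many $\gJ$-classes. Each of them has finitely many idempotents, so $A$ is finite. This proves (1).

If $X$ is countable, or is group-countable and locally finite, then $(3)\Ra(2)$ by Lemmas~\ref{l:dcc} and \ref{l:acc}.
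\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
If $X$ is absolutely $\Zero$-closed, then it is group-finite by Theorems~\ref{t:structure}(2) and \ref{t:known}(3). If it is also commutative, then it is periodic and hence locally finite. Now (1) follows from Theorem~\ref{t:main1} and \eqref{eq:green}. For (2), apply Theorem~\ref{t:main2} with $\mathsf i=\mathsf z$ for necessity and with $\mathsf i=\mathsf 2$ for sufficiency.
\end{proof}

\section{Proof of Theorem~\ref{t:center}}\label{s:center}

For $e\in E(X)$ consider the subsemigroup $C_e=\{x\in X:xe=ex\in H_e\}$. The idempotent $e$ is \emph{viable} if $X\setminus C_e$ is an ideal. We use the following consequences of Theorem 1.13, Theorem 6.2 and Lemma 2.4 of \cite{ACS}.

\begin{theorem}[Banakh--Bardyla]\label{t:viable}
Let $X$ be absolutely $\Zero$-closed, let $A$ be a set of viable idempotents, and let $Z_A$ be the set of central elements having a power in $A$.
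\begin{enumerate}
\item The set $Z_A\setminus H(X)$ is finite.
\item Suppose that for every countably infinite $B\subseteq A$ there is $d\in\IN$ such that $((xe)(ye)^{-1})^d=e$ whenever $e\in B$, $x,y\in\bigcap_{b\in B}C_b$ and $(xe)(ye)^{-1}\in Z(X)$. Then there is $n\in\IN$ with $z^n\in E(X)$ for all $z\in Z_A$.
\item Every subsemigroup of $X$ whose complement is an ideal is absolutely $\Zero$-closed.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:structure} will show that all central idempotents are viable. The hypothesis in (2) will follow from a fact about groups of arbitrary cardinality.

\begin{lemma}\label{l:group}
For every absolutely $\Zero$-closed group $G$ there is $d\in\IN$ such that $z^d=1$ for every normal subgroup $N$ of $G$ and every $z\in Z(G/N)$.
\end{lemma}

\begin{proof}
By a \emph{central factor} we mean a pair $N\subseteq L$ of normal subgroups of $G$ such that $L/N$ is a finite cyclic subgroup of $Z(G/N)$. Call a pair $A\subseteq B$ of normal subgroups \emph{large} if there are central factors of arbitrarily large order with $A\subseteq N\subseteq L\subseteq B$. Suppose that the lemma fails. Then $(\{1\},G)$ is large; note that a central element of infinite order in a quotient gives central factors of all orders.

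If $C$ is normal and $L/N$ is a central factor, then $(L\cap C)/(N\cap C)$ and $LC/NC$ are central factors whose orders have product $|L/N|$. So if $(A,B)$ is large and $A\subseteq C\subseteq B$, then $(A,C)$ or $(C,B)$ is large.

Start with $(A_1,B_1)=(\{1\},G)$. In a large pair $(A_k,B_k)$ choose a central factor $L_k/N_k$ of order $n_k\ge k$. The pair $(N_k,L_k)$ is not large, so one of $(A_k,N_k)$ and $(L_k,B_k)$ is large; take it as $(A_{k+1},B_{k+1})$. Passing to a subsequence, we arrive at one of two cases:
\begin{enumerate}
\item[(a)] $L_k\subseteq N_{k+1}$ for all $k$; here we put $N=\bigcup_kN_k$;
\item[(b)] $L_{k+1}\subseteq N_k$ for all $k$; here we put $N=\bigcap_kN_k$.
\end{enumerate}
Let $a_kN_k$ generate $L_k/N_k$, and for $m\in\IN$ put
$$P_m=\bigcup\{a_k^jN_k:k\ge m,\ 1\le j\le n_k/2^m\}.$$
These sets are nonempty, decreasing and invariant under conjugation. The cosets with index $k$ lie in $L_k\setminus N_k$, and these differences are pairwise disjoint, so $\bigcap_mP_m=\emptyset$. Also $P_{m+1}P_{m+1}\subseteq P_m$: for equal indices the exponents add, and for different indices one coset absorbs the other.

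For fixed $g\in G$ and $l\in\IN$, and all sufficiently large $m$, we have:
\begin{enumerate}
\item[(i)] $gP_m=P_m$ if $g\in N$, and $gP_m\cap P_m=\emptyset$ if $g\notin N$;
\item[(ii)] $gP_m$ is contained in $P_l$ or is disjoint from it.
\end{enumerate}
This is clear if $g\in N$. Let $g\notin N$. In case (a), all $P_l$ lie in $N$ while $gP_m\subseteq gN$. In case (b), take $m$ with $g\notin L_m$. The coset $gL_m\supseteq gP_m$ misses $L_k$ for $k\ge m$, and lies in a single coset of $N_k$ for each $k<m$. This proves (i) and (ii).

Let $Y=G\sqcup G/N$, where $G$ keeps its multiplication and any product with a factor in $G/N$ is computed in $G/N$. For $A\subseteq G$ put
$$A^*=A\cup\{gN\in G/N:gP_m\subseteq A\text{ for some }m\},$$
which is well defined by (i). Give $Y$ the topology generated by the singletons of $G$ and the sets $(gP_m)^*$. The sets $(gP_m)^*$, $m\in\IN$, form a neighborhood base at $gN$. By (i), (ii) and $\bigcap_mP_m=\emptyset$, the generating sets are clopen and separate points.

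Translations by elements of $G$ permute the generating sets. To prove that the multiplication is continuous, it therefore suffices to check that
$$(gP_{m+1})^*\cdot(g'P_{m+1})^*\subseteq(gg'P_m)^*.$$
If one of the two factors lies in $G$, this follows directly from $P_{m+1}P_{m+1}\subseteq P_m$. For factors $uN$ and $vN$, we have $uvP_{l+1}P_{l+1}\subseteq uvP_l\cap gg'P_m$ for all large $l$. By (ii), $uvP_l\subseteq gg'P_m$ for large $l$, as required.

Thus $Y\in\Zero$ contains $G$ as a proper dense subsemigroup, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:center}]
Let $X$ be absolutely $\Zero$-closed. By Theorem~\ref{t:known}(3), $Z(X)$ is chain-finite, periodic and group-finite. Put $A=E(X)\cap Z(X)$.

If $e\in A$ and $xy\in C_e$, then $xe,ye\in J_e$. This class is stable by Theorem~\ref{t:structure}, and $e$ is central, so $xe,ye\in H_e$. Hence every $e\in A$ is viable. By periodicity, $Z_A=Z(X)$ and $H(Z(X))=Z(X)\cap H(X)$. So $Z(X)$ is Clifford+finite by Theorem~\ref{t:viable}(1).

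To prove boundedness, take $B\subseteq A$ and put $C=\bigcap_{e\in B}C_e$. We may assume that $C\ne\emptyset$. Let $G$ be the image of $C$ in the group $\prod_{e\in B}H_e$ under $x\mapsto(xe)_{e\in B}$. By Theorem~\ref{t:viable}(3), the semigroup $G$ is absolutely $\Zero$-closed.

We check that $G$ is a group. Lemma~\ref{l:fibers}, applied to a constant homomorphism, gives a $\prec$-minimal element $g\in G$. Since $g^2\in J_g$, the class $J_g$ is regular. So it contains an idempotent, which must be the identity $1$ of the ambient group. By minimality $G=J_1$, and by stability every element of $G$ is $\gR$-equivalent to $1$. Hence $G$ is a group.

Let $d$ be given by Lemma~\ref{l:group}. For $e\in B$ and $x,y\in C$, the element $(xe)(ye)^{-1}$ belongs to $Ce$, which is a quotient of $G$. If this element is central, its $d$-th power equals $e$. By Theorem~\ref{t:viable}(2), $Z(X)$ is bounded. The last assertion of the theorem follows from Theorem~\ref{t:BB}(2).
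\end{proof}

\end{document}
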